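\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\cJ{{\cal J}_\omega^{\neq 0}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cP{{\cal P}}
\def\cW{{\cal W}}
\def\oD{\mathring{\Delta}}

\begin{document}

\title{A short proof of the invariance of\\ open Gromov-Witten counts in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: holomorphic discs, linking numbers, open Gromov-Witten invariants.}
\footnotetext{AMS Classification: 53D45.}}

{\bf Abstract:}

Let $L$ be a closed Spin Lagrangian in a closed symplectic six-manifold $X$, bounding no pseudo-holomorphic disc of
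Maslov index zero, and let $A$ be a commutative ring for which $H_1(L;A) \to H_1(X;A)$ is injective. Welschinger showed
that possibly disconnected discs with at least one boundary marked point, weighted by linking numbers, define a homology
class which is independent of the almost-complex structure. We give a shorter proof. The degenerations are read off from
one dimension formula, the signs come from two changes of variables, and the theorem becomes the conservation of a flow on
a trivalent graph. We also show by an example that at interior marked points the class has to be taken relative to $L$.

\section*{Introduction}

Counting pseudo-holomorphic discs with boundary on a Lagrangian submanifold does not in general produce an invariant,
because in a one-parameter family a disc may break in two and disappear. In dimension six this accident leaves a trace.
At the same moment, the boundaries of the two smaller discs cross in the Lagrangian and their linking number jumps.
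V.~Iacovino, following ideas of E.~Witten, used this to count trees of discs in Calabi-Yau threefolds, see \cite{Iac}
and compare \cite{Fuk}. J.-Y.~Welschinger then obtained in \cite{Wel} a result which needs no abstract perturbation.
Assume that the Lagrangian $L \subset X$ bounds no disc of Maslov index zero and that $H_1(L;A) \to H_1(X;A)$ is injective.
Give to a family of $n$ discs the weight obtained by multiplying the linking numbers of their boundaries along the edges
of a tree with $n$ vertices and summing over all such trees. Then, as soon as a point is marked on the boundary, the
weighted moduli spaces evaluate to a cycle whose class is independent of the almost-complex structure.

The resulting numbers have since been recovered from two larger theories. X.~Chen \cite{Chen} identified them with counts
defined by the bounding chains of J.~Solomon and S.~Tukachinsky \cite{SolTuk}. The invariance of the latter is known
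independently for homology spheres, while under the above hypothesis it is deduced in \cite{Chen} from \cite{Wel}.
For rational homology spheres, V.~Shende and W.~Zhang \cite{ShZh} extracted them from the skein-valued counts of
T.~Ekholm and V.~Shende \cite{EkSh}, which rest on a perturbation theory for curves of all genera.

The aim of this paper is to give a short direct proof, for all $L$ and $A$ as above. We use the same analytic
foundations as \cite{Wel}, namely transversality, compactness, decomposition into simple discs and glueing, and none of the
results of that paper. Three things become simpler.

First, the signs. In \cite{Wel} their computation takes most of the first paragraph. One deforms the automorphisms of the
nodal disc, coorients a wall and compares bases of several moduli spaces and Lie algebras. Here, the glueing
parameter is turned into the distance between two auxiliary interior points, so that its sign is that of polar coordinates.
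The sign of the wall is that of $\det(e_1,-e_2,e_3)$. Second, the degenerations. Non-simple discs, repeated components,
spheres and multiple nodes are excluded together, by applying one dimension formula to the image of a limit. We never
compactify a space of marked discs, and we need no genericity statement about derivatives at a node. Third, the cycle
property and the invariance are one identity, which is checked on a one-dimensional moduli space.

The mechanism of the cancellation remains that of Welschinger. In particular, the use of the classical deletion-contraction
rule in Lemma \ref{lemmaskein} and the vanishing of the weight when a boundary collapses are due to him. The picture of three
branches meeting at a nodal curve is also that of \cite{EkSh}. Discarding redundant simple discs is an idea of P.~Biran and
O.~Cornea \cite{BirCor}, and adding interior points in order to orient moduli spaces is a standard device, see for
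instance \cite{Chen}.

The statement needs one correction. Theorem 3.1 of the arXiv version of \cite{Wel} is written in the absolute homology of
$L^r \times X^s$, where $r$ and $s$ count the boundary and interior marked points. When $s>0$ this is false in general, since
an interior point reaches the boundary in codimension one, see Remark \ref{remrelative}. We prove the theorem in the
homology of $L^r \times (X,L)^s$. This agrees with the way the invariants are quoted in \cite{Chen}, and changes nothing
when $s=0$.

We introduce the moduli spaces and compute the two signs in \S \ref{secmoduli}. The weight is studied in \S \ref{seclink}.
The theorem is stated and proved in \S \ref{secGW}.

\section{Moduli spaces of pseudo-holomorphic discs}
\label{secmoduli}

Throughout, $(X,\omega)$ is a closed symplectic six-manifold and $L$ is a closed Lagrangian submanifold, oriented and
equipped with a Spin structure. Almost-complex structures are tamed by $\omega$ and of class $C^l$, $l \gg 1$. A \emph{disc}
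is a non-constant $J$-holomorphic map $(\Delta,\partial\Delta) \to (X,L)$, where $\Delta$ is the closed unit disc, and a
\emph{sphere} is a non-constant $J$-holomorphic map $\C P^1 \to X$. We write $\mu$ for the Maslov index, which is $2c_1$ on
spheres. It is even since $L$ is orientable. We fix a connected open set $\cJ$ of almost-complex structures for which no
disc has index zero.

\subsection{Configurations}

We regard a finite family $C$ of discs and spheres as one map, defined on the disjoint union of their domains, and write
$\mu(C)$ for its total index. A point $z$ of the domain is \emph{injective} if $dC_z \neq 0$ and $C^{-1}(C(z)) = \{z\}$.
These points form an open set. A disc or a sphere is \emph{simple} if its injective points are dense. We call $C$ a
\emph{configuration} if every component of its domain contains an injective point of $C$. A \emph{path} is a family
$(J_t)_{t\in\R}$ in $\cJ$ which equals $J_0$ for $t \leq 0$ and $J_1$ for $t \geq 1$. We recall the standard
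transversality theorem, see Chapter 3 of \cite{McDSal} and, for boundary points, \cite{Zeh} and \S 3 of \cite{BirCor}.

\begin{theo}
\label{theotrans}
For generic $J$, the configurations $C$ whose members have given homology classes form, modulo reparameterization, a
manifold of dimension $\mu(C)$. If $a$ boundary points and $b$ interior points are marked, all distinct, the evaluation map
to $L^a \times X^b$ is transverse to any countable family of submanifolds given in advance. The same holds, with one more
dimension, for the pairs $(t,C)$ along a generic path between two such structures. $\square$
\end{theo}

Along a generic path, a curve having an injective point thus satisfies $\mu + 1 \geq 0$. By parity and by the choice of $\cJ$,
\begin{equation}
\label{eqpos}
\mu \geq 0 \text{ for such a sphere}, \qquad \mu \geq 2 \text{ for such a disc}.
\end{equation}

\subsection{Orientations}

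We follow the conventions of \cite{Wel}. Below, an equality between manifolds stands for a local identification which
preserves orientations. The base of a fibration is written before its fiber, and boundaries are oriented with the outward
normal first.

For $d \in H_2(X,L;\Z)$ and generic $J$, let $\cP^d$ be the space of parameterized discs of class $d$ having an injective point.
It is oriented by the Spin structure, see Theorem 8.1.1 of \cite{FOOO}. The group $G = \text{Aut}(\Delta)$ is oriented by its
simply transitive action on $\partial\Delta \times \oD$, and it acts on $\cP^d$ by $u \mapsto u \circ g^{-1}$. The quotient
$\cM^d$ is oriented by $\cP^d = \cM^d \times G$. Its dimension $\mu(d)$ is even. Marking points, which we allow to coincide,
gives a bundle $\cM^d_{r,s} \to \cM^d$ with fiber $(\partial\Delta)^r \times \oD^s$.

Fix $(z,\zeta) \in \partial\Delta \times \oD$. We have $[u\circ g^{-1};z,\zeta] = [u;g^{-1}z,g^{-1}\zeta]$, and inversion
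reverses the orientation of the three-dimensional group $G$. Hence the diffeomorphism $u \mapsto [u;z,\zeta]$ gives
\begin{equation}
\label{eqP}
\cP^d = -\cM^d_{1,1}.
\end{equation}

\subsection{Nodal discs}
\label{subsecnodal}

Let $F \subset \cM^{d_1}_{1,0} \times \cM^{d_2}_{1,0}$ be the manifold of marked configurations $([u_1;z_1],[u_2;z_2])$ with
$u_1(z_1) = u_2(z_2)$. In an oriented chart of $L$, it is the regular zero set of $\delta = u_1(z_1) - u_2(z_2) \in \R^3$.
Identify $\Delta$ with the compactified upper half-plane, and let likewise $Q \subset \cP^{d_1} \times \cP^{d_2}$ be the
manifold of configurations with $u_1(\infty) = u_2(\infty)$. We orient these spaces by
\begin{equation}
\label{eqF}
\cM^{d_1}_{1,0} \times \cM^{d_2}_{1,0} = \R^3_\delta \times F, \qquad \cP^{d_1} \times \cP^{d_2} = \R^3_\delta \times Q .
\end{equation}
Since $\mu(d_1)$ is even, this is on $Q$ the fiber product orientation of \cite{FOOO}. Applying (\ref{eqP}) twice, we get
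$Q = F \times \oD^2$. We recall the glueing theorem, see \S 7.1 of \cite{FOOO} or \S 4 of \cite{BirCor}, and Lemma 8.3.5 of
\cite{FOOO} for the orientation.

\begin{theo}
\label{theoglue}
Every point of $Q$ has a neighborhood $U$ with the following properties. For $R > R_0 \gg 1$, joining the two half-planes by
the relation $xx' = -R$ and taking $x$ as a coordinate gives an orientation preserving open embedding
$\#_R : U \to \cP^{d_1+d_2}$. The map $(R,q) \mapsto [\#_R\, q\, ; i , iR]$, which marks the points $x=i$ and $x'=i$, extends
to a chart $]R_0,\infty] \times U$ of the space of stable discs with two interior marked points. Away from the node, the
evaluation maps converge in the $C^1$ topology on $U$ as $R \to \infty$. $\square$
\end{theo}

At a point of $F$, let $e_1$ and $e_2$ be the derivatives of $u_1\vert_{\partial\Delta}$ at $z_1$ and of
$u_2\vert_{\partial\Delta}$ at $z_2$. When they are independent, choose the oriented chart of $L$ so that they are the first
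two vectors of the standard basis $(e_1,e_2,e_3)$. For nearby pairs of discs, the equations $\delta_1 = \delta_2 = 0$ then
determine $(z_1,z_2)$, and we denote by $\lambda$ the corresponding value of $\delta_3$. This is the height of the first
strand above the second, and $F$ is locally the hypersurface $\{\lambda = 0\}$ of $\cM^{d_1} \times \cM^{d_2}$.

\begin{prop}
\label{propsigns}
Near such a point of $F$,
$$\cM^{d_1} \times \cM^{d_2} = -\,\R_\lambda \times F \qquad \text{and} \qquad \cM^{d_1+d_2} = -\; ]R_0,\infty[ \, \times F .$$
Thus the three sheets $\{\lambda > 0\}$, $\{\lambda < 0\}$ and $\cM^{d_1+d_2}$ have boundaries $F$, $-F$ and $-F$ respectively.
\end{prop}

{\bf Proof:}

The Jacobian of $\delta$ with respect to $(z_1,z_2,\lambda)$ is $\det(e_1,-e_2,e_3) = -1$. So (\ref{eqF}) reads
$\R^2_{z_1,z_2} \times \cM^{d_1} \times \cM^{d_2} = - \R^2_{z_1,z_2} \times \R_\lambda \times F$, which is the first equality.

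Set $d = d_1+d_2$. On $\cM^d_{0,2}$, use hyperbolic polar coordinates for the second marked point around the first: the
distance $\rho$ and the endpoint $z \in \partial\Delta$ of the geodesic ray. They are direct, so that
$\cM^d_{0,2} = \R_\rho \times \cM^d_{1,1}$. The element $[u;i,iR]$ has coordinates $(\log R , [u;\infty,i])$. By (\ref{eqP})
and Theorem \ref{theoglue},
$$\cM^d \times \oD^2 \; = \; \cM^d_{0,2} \; = \; -\; ]R_0,\infty[ \, \times Q \; = \; -\; ]R_0,\infty[ \, \times F \times \oD^2 .$$
On both sides, $\oD^2$ records the positions of the two marked points, which stay away from the node. We remove this factor
by requiring their images to lie on two small submanifolds of codimension two, transverse to $u_1$ and $u_2$. $\square$\\

This computation is unchanged when the same factors are added on the right of all spaces. It therefore holds in the presence
of further discs, of marked points away from the node and of the parameter $t$ of a path, which we always write last. As
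usual, where $J_t$ is not regular, the orientations are those of the determinant lines of the linearized operators.

\section{Linking numbers and spanning subtrees}
\label{seclink}

Let $A$ be a commutative ring. In this paragraph, loops in $L$ are oriented and vanish in $H_1(L;A)$. They need not be
embedded. A \emph{link} is a family of pairwise disjoint loops. The linking number of two disjoint loops is
$lk(\gamma_1,\gamma_2) = \gamma_1 \cdot \Gamma_2 \in A$, where $\Gamma_2$ is any two-chain over $A$ bounded by $\gamma_2$.
It is symmetric, additive and invariant under homotopies of links. Following \cite{Wel}, the \emph{weight} of a link
$\gamma = (\gamma_1,\dots,\gamma_n)$ is
$$w(\gamma) = \sum_T \prod_{\{i,j\} \in T} lk(\gamma_i,\gamma_j) \in A,$$
where $T$ runs over the trees with vertices $1,\dots,n$ and $\{i,j\}$ over the edges of $T$. It equals $1$ when $n=1$.
It vanishes when $n \geq 2$ and one loop lies in a ball which misses the others, since every tree has an edge at this loop.

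\begin{lemma}
\label{lemmaskein}
Let $\gamma_1,\dots,\gamma_n$ be loops which are disjoint, except that one strand of $\gamma_1$ crosses one strand of
$\gamma_2$, with independent tangent vectors $e_1$, $e_2$. Let $(e_1,e_2,e_3)$ be a direct basis. Denote by $\gamma^\pm$ the
link obtained by pushing the first strand towards $\pm e_3$, and by $\gamma^0$ the link in which $\gamma_1$ and $\gamma_2$
are replaced by their concatenation. Then $w(\gamma^+) = w(\gamma^-) + w(\gamma^0)$.
\end{lemma}

{\bf Proof:}

The cycle $\gamma_1^+ - \gamma_1^-$ bounds a small disc oriented by $(e_3,e_1)$, which $\gamma_2$ meets once, with sign
$\det(e_2,e_3,e_1) = 1$. From $\gamma^-$ to $\gamma^+$, the number $lk(\gamma_1,\gamma_2)$ thus increases by one and the other
linking numbers do not change. Hence $w(\gamma^+) - w(\gamma^-)$ is the sum, over the trees containing $\{1,2\}$, of the
products over their other edges. Such a tree amounts to a tree on the set where $1$ and $2$ are merged, together with a choice
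of $1$ or $2$ for each edge at the merged vertex. Summing over these choices gives to the edge from this vertex to $j$ the
factor $lk(\gamma_1,\gamma_j) + lk(\gamma_2,\gamma_j)$. The result is $w(\gamma^0)$. $\square$

\section{Open Gromov-Witten invariants}
\label{secGW}

\subsection{Statement of the result}
\label{subsecstatement}

Assume that $H_1(L;A) \to H_1(X;A)$ is injective, so that the boundary of every disc vanishes in $H_1(L;A)$. For generic
$J \in \cJ$, let $\cM_{d,r,s}(J)$ be the space of unordered families of simple discs, modulo reparameterization, with total
class $d$, pairwise disjoint boundaries, $r$ boundary marked points and $s$ interior ones. It has dimension
$m = \mu(d)+r+2s$, and it is oriented as $\cM^{d_1} \times \dots \times \cM^{d_n}$ followed by the marked points. We give to
each of its components the weight $w$ of the boundary link. Evaluation at the marked points then defines the chain
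$ev_*[\cM_{d,r,s}(J)]$ of \cite{Wel}, where the families are ordered and a factor $1/n!$ is inserted.

These moduli spaces are not compact, so let us specify how such a chain defines a class. We use intersection numbers, as for
pseudo-cycles. Set
$$Y = L^r \times (X \setminus L)^s, \qquad k = \dim Y - m .$$
We assume $k \geq 0$, since there is nothing to prove otherwise. Given countably many maps from manifolds to $Y$, call a smooth
simplex \emph{generic} if its faces of dimension at most $k+1$, itself included, are transverse to them. The maps we need are
listed in \S \ref{subsubseccount}. The generic simplices span a subcomplex which is chain homotopy equivalent to the
singular complex. Indeed, by induction on the dimension, one deforms every simplex to a generic one compatibly with its faces,
leaving the generic ones fixed, see \cite{FMS}. For a generic $k$-simplex $\tau$, let $c_J(\tau) \in A$ be the signed and
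weighted number of intersections of $ev$ with $\tau$, which we will see to be finite in number. Then $c_J(\partial\sigma)$ is,
up to sign, the intersection number of $\sigma$ with the boundary of our chain. The chain is thus a \emph{cycle} of
$L^r \times (X,L)^s$ when $c_J$ is a cocycle, and its class is the image of $[c_J]$ under Lefschetz duality
$$H^k(Y;A) \cong H_m\big(L^r \times (X,L)^s ; A\big).$$

\begin{theo}[Welschinger]
\label{theoGW}
Let $L$ be a closed Spin Lagrangian submanifold of a closed symplectic six-manifold $(X,\omega)$, and let $A$ be a commutative
ring for which $H_1(L;A) \to H_1(X;A)$ is injective. Let $\cJ$ be a connected open set of tame almost-complex structures having
no disc of Maslov index zero. Let $d \in H_2(X,L;\Z)$ with $\mu(d) > 0$, $r \geq 1$ and $s \geq 0$. Then, for generic
$J \in \cJ$, the chain $ev_*[\cM_{d,r,s}(J)]$ is a cycle, and its class in $H_{\mu(d)+r+2s}(L^r \times (X,L)^s;A)$ is
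independent of $J$.
\end{theo}

\begin{cor}
For $\alpha_1,\dots,\alpha_r \in H^*(L;A)$ and $\beta_1,\dots,\beta_s \in H^*(X,L;A)$ of total degree $m$, the value of
$\alpha_1 \times \dots \times \alpha_r \times \beta_1 \times \dots \times \beta_s$ on this cycle is an element of $A$
independent of the generic $J \in \cJ$. $\square$
\end{cor}

\begin{rem}
\label{remrelative}
{\rm One cannot replace $(X,L)$ by $X$. Take $\R P^3 \subset \C P^3$, $A = \Q$ and $r=s=1$, and let $d$ be the class of half a
real line. The index is proportional to the area and $d$ has minimal area, so that there is no disc of index zero, no
bubbling and no disconnected family. The boundary of the chain is then the image of $\pm\cM^d_{2,0}$ in
$L \times L \subset L \times X$. For the standard structure, which is regular, $\cM^d$ is the Grassmannian $S^2 \times S^2$ of
oriented planes in $\R^4$. Exchanging the two halves of a line acts as the antipodal map on both spheres and reverses both
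circles of the fiber of $\cM^d_{2,0}$. It thus preserves the orientation, so that the two discs through two points of $L$ have
the same sign. For all nearby $J$, the boundary of the chain is therefore $\pm 2\,[L \times L]$, which is not the zero chain.}
\end{rem}

\subsection{Proof of Theorem \ref{theoGW}}

Join two generic structures $J_0$, $J_1$ by a generic path. Let $\cW$ be the oriented manifold of pairs made of $t \in \R$ and
of an unordered $J_t$-configuration of discs of total class $d$, with $r$ boundary marked points and $s$ interior ones mapped
outside $L$. It has dimension $m+1$ and an evaluation map $ev : \cW \to \R \times Y$. The weight $w$ is defined and locally
constant where the boundaries of the discs are disjoint. We are going to prove that intersection with $\cW$ defines a cocycle
on $\R \times Y$.

\subsubsection{A dimension count}
\label{subsubseccount}

A family of $J_t$-holomorphic curves \emph{passes through} $(t,y) \in \R \times Y$ if its image contains the $r+s$ coordinates
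of $y$. A point of the image of a configuration is \emph{special} if it has several preimages, or if it lies in $L$ and has an
interior preimage.

Consider the following data: a point $(t,y)$, a configuration $C$ passing through it with $\mu(C) \leq \mu(d)$, a finite subset
$S$ of its image containing the coordinates of $y$, and for each $x \in S$ a non-empty finite set of preimages, $a_x$ of them on
the boundary and $b_x$ in the interior. Fix the discrete part of these data, including which points of $S$ lie in $L$ and which
coordinates they are. By Theorem \ref{theotrans}, we get countably many manifolds mapping to $\R \times Y$, which we call
\emph{strata}, of dimension
\begin{equation}
\label{eqdim}
1 + \mu(C) + \sum_{x \in S \cap L} (3 - 2a_x - 4b_x) + \sum_{x \in S \setminus L} (6 - 4b_x).
\end{equation}
Indeed, the point $x$ has three or six degrees of freedom, a boundary preimage adds $1-3$ and an interior one adds $2-6$.

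Generic simplices of $\R \times Y$ are defined with respect to $\cW$ and to the strata of dimension at most $m$. A simplex of
$Y$ is generic for $J_0$ (resp. $J_1$) if it is generic once placed at $t=-1$ (resp. $t=2$), a condition which only involves
$J_0$ (resp. $J_1$). From now on, $\sigma$ is a generic simplex of dimension at most $k+1$.

\begin{lemma}
\label{lemmacount}
Let $C$ be a configuration with $\mu(C) \leq \mu(d)$ which passes through a point $(t,y)$ of $\sigma$. Then $\mu(C) = \mu(d)$
and $C$ has at most one special point, none if $\dim\sigma \leq k$. This point is not a coordinate of $y$, and its preimage
consists either of two boundary points or of one interior point.
\end{lemma}

{\bf Proof:}

A stratum which meets $\sigma$ has dimension at least $m$, and at least $m+1$ if $\dim\sigma \leq k$. Put in $S$ the coordinates
of $y$ and any finite set of special points. Select all the preimages of each point, or three of them if there are more. A
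non-special point contributes $1$ to (\ref{eqdim}) if it lies in $L$ and $2$ otherwise. A special point contributes $-1$ if it
is of one of the two stated kinds and at most $-2$ otherwise. So (\ref{eqdim}) is at most $m+1$, and each special point lowers
this bound by at least one. The bound drops by at least two if a special point is of another kind or is a coordinate of $y$,
and also if $\mu(C) < \mu(d)$, by parity. $\square$

\subsubsection{Stable discs}

We recall the decomposition theorem of Kwon-Oh and Lazzarini, see \cite{KwonOh}, \cite{Laz}, of which we only need the
following weak form. For spheres, it is the usual factorization through a simple sphere \cite{McDSal}.

\begin{theo}
\label{theodecomp}
For every disc (resp. sphere) $u$, there is a finite list of simple discs (resp. spheres), with repetitions allowed, whose
images have union the image of $u$ and whose homology classes have sum the class of $u$. $\square$
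\end{theo}

We call these the \emph{pieces} of $u$. When $u$ is simple, we take it as its only piece. Below, stable discs are the
stable maps of \cite{Frauen}, without marked points.

\begin{prop}
\label{proplimits}
Let $u_1,\dots,u_n$ be stable discs of positive indices and of total class $d$, which together pass through a point $(t,y)$ of
$\sigma$. Then one of the following holds, and only the first can occur if $\dim\sigma \leq k$.
\begin{itemize}
\item[(a)] The $u_i$ are simple discs and form a configuration.
\item[(b)] One of the $u_i$ consists of two discs joined at a boundary node, and separating them gives a family of type (a).
\item[(c)] The $u_i$ have disjoint images, and the boundary of one of them is mapped to a single point, which is not a
coordinate of $y$.
\end{itemize}
\end{prop}

{\bf Proof:}

List the pieces of all the non-constant components. As long as the image of some piece is covered by the remaining ones,
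discard it. The pieces which are kept form a configuration $C$, since each of them is simple and has a non-empty open set
mapped outside the others. It passes through $(t,y)$, and $\mu(C) \leq \mu(d)$ by (\ref{eqpos}). Lemma \ref{lemmacount} gives
$\mu(C) = \mu(d)$. So only spheres of index zero were discarded, and every $u_i$ keeps at least one piece.

By the same lemma, $C$ is injective, except that it may identify two boundary points. The area of a disc component, being the
sum of the areas of its pieces, is thus the two-dimensional Hausdorff measure of its image, for the metric defined by $\omega$
and $J_t$. By the area formula, almost every point of this component is injective. Hence every non-constant disc component is
simple and is a member of $C$.

A connected component of the image of $C$ is either one of its spheres or is made of discs. In the latter case its second
homology group vanishes, so that it contains no holomorphic sphere, such a sphere having positive area. The image of each
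$u_i$ lies in one of these components. If it lies in a sphere, this sphere is the only piece kept by $u_i$, and all the disc
components of $u_i$ are constant. Otherwise, all the spherical components of $u_i$ are constant. In both cases, the image of
$u_i$ is the union of the pieces which it keeps.

If some $u_i$ lies in a sphere, its boundary is mapped to a point where this sphere meets $L$. This is the special point of
$C$. Then $C$ is injective and we are in case (c).

If not, there is no spherical component at all, since a terminal one would be unstable. There is no constant disc either, since
by stability a maximal tree of constant discs would produce a point with at least three preimages in $C$. Every node is then
a special point of $C$, so that there is at most one and we are in case (a) or (b). Finally, cases (b) and (c) involve a
special point, which requires $\dim\sigma = k+1$. $\square$\\

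Let $\cN$ be the fiber product of $\cW$ and $\sigma$ over $\R \times Y$, and consider a sequence in $\cN$. By (\ref{eqpos}), the
number of discs is bounded and their indices are positive. By Gromov's compactness theorem \cite{Frauen}, after extraction,
the points of $\sigma$ converge and the discs converge to stable discs $u_1,\dots,u_n$, to which Proposition \ref{proplimits}
applies.

In case (a), the subsequence converges in $\cN$. Indeed, the interior marked points cannot reach the boundary, since their images
converge in $X \setminus L$. In case (b), the marked points likewise converge to points other than the node, by Lemma
\ref{lemmacount}. In case (c), one boundary loop shrinks to a point which lies on no other $u_j$ and is not a coordinate of
$y$. Since $r \geq 1$, there must be another loop to carry the first marked point. So $n \geq 2$, and the weight is eventually
zero by \S \ref{seclink}.

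\subsubsection{The trivalent graph}

When $\dim\sigma = k$, the set $\cN$ is discrete and only case (a) occurs, so that $\cN$ is finite. By Proposition
\ref{proplimits} and Lemma \ref{lemmacount}, its elements are exactly the marked families of simple discs with disjoint
boundaries which meet $\sigma$. Their signed and weighted number defines a cochain $c$ on $\R \times Y$, whose restrictions to
$\{-1\} \times Y$ and $\{2\} \times Y$ are $c_{J_0}$ and $c_{J_1}$.

Now let $\dim\sigma = k+1$. Then $\cN$ is an oriented one-manifold, and the signed and weighted number of its boundary points
is $\pm c(\partial\sigma)$. Call \emph{crossing} a point of $\cN$ where the boundaries of two different discs meet. The weight
is constant on each component of the complement of the crossings.

At a crossing, the meeting point is the only special point. The corresponding stratum has dimension $m$. It is locally the
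manifold $F$ of \S \ref{subsecnodal}, with the other discs, the marked points and $t$ added. Since $F$ and $\sigma$ are
transverse and of complementary dimensions, $ev\vert_F$ is an immersion at the crossing. The vectors $e_1$ and $e_2$ are then
independent, for a relation $\dot z_1 e_1 = \dot z_2 e_2$ gives a tangent vector to $F$ which only moves $z_1$, $z_2$ and is
killed by $ev$. So Proposition \ref{propsigns} applies. By transversality, each of its three sheets contains exactly one arc of
$\cN$ tending to this point of $F$. Two of these arcs are the two sides of the crossing. The third is an end of $\cN$, made of
glued discs, and we attach it to the crossing. The boundary links along these arcs are homotopic to the links $\gamma^+$,
$\gamma^-$ and $\gamma^0$ of Lemma \ref{lemmaskein}.

We have turned $\cN$ into an oriented graph, possibly with open ends and circles, whose interior vertices are the crossings
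and are trivalent. A sequence of type (b) converges in this graph, by Theorem \ref{theoglue}, to the crossing obtained by
separating its two limit discs. A sequence of non-zero weight is never of type (c). The edges of non-zero weight hence form a
compact subgraph, that is, with their weights, a finite one-chain over $A$. By Proposition \ref{propsigns} and Lemma
\ref{lemmaskein}, the coefficient of a crossing in the boundary of this chain is
$$\pm\big( w(\gamma^+) - w(\gamma^-) - w(\gamma^0) \big) = 0 .$$
The coefficients of the boundary of a finite one-chain have sum zero, so that $c(\partial\sigma) = 0$.

Thus $c$ is a cocycle, and so are its restrictions $c_{J_0}$ and $c_{J_1}$. They are cohomologous, since the two inclusions of
$Y$ into $\R \times Y$ are homotopic. $\square$

\end{document}
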